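\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\tl}{\tilde}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title[Stable chords]{Stable chords in the H\'enon family:\\
topological invariance of the average Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lyubich and Martens that the average
Jacobian $b_F$ of a strongly dissipative, infinitely renormalizable
H\'enon-like map is a topological invariant. The proof counts how many times
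certain arcs of stable manifolds can be iterated backward in a neighborhood of
the Cantor attractor, and it needs the conjugacy only in such a neighborhood.
The same estimates recover the formula which expresses $b_F$ in terms of the
heteroclinic web.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Period doubling renormalization was carried from the interval to dissipative
maps of the plane in \cite{CEK} and \cite{GST}. De Carvalho, Lyubich and
Martens \cite{CLM} then showed that the geometry of the Cantor attractor
$\OO_F$ of an infinitely renormalizable H\'enon-like map $F$ depends on its
average Jacobian $b_F$. Lyubich and Martens \cite[Theorem 8.3]{LM} discovered
that this number, although defined through derivatives, is preserved by
topological conjugacies. Hazard, Martens and Tresser \cite{HMT} used their
theorem to find infinitely many moduli at the boundary of chaos. The purpose of
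this note is to give a simpler proof of it.

The proof in \cite{LM}, the only one we know of, counts the renormalization
levels that pass before a certain stable curve meets the first turn of an
unstable manifold. To see that the count is topological, it constructs the
stable manifold of the tip of $\OO_F$ and shows by induction that a conjugacy
matches a nest of discs. To evaluate the count, it uses the universal
asymptotics of the renormalizations, $C^2$-estimates for the turns of the
unstable manifold, and the position of the tip among these turns.

We avoid all of these steps by counting something else. Near the tip, the
stable manifold of the saddle of period $2^{n+1}$ contains a short arc which
cuts across the bend of the attractor. We call it a \emph{chord} of level $n$.
Its horizontal distance from the bend is about $\sigma^{2n}$, where $\sigma$ is
the unimodal scaling factor. On the other hand, for $t=2^k$, the $t$-th image
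of a neighborhood of $\OO_F$ follows the bend as a band of horizontal thickness
about $b_F^t$ (\S\ref{slices}). So the chord can be pulled back $t$ times
inside the neighborhood roughly when $\sigma^{2n}<b_F^t$ (\S\ref{chords}).
A conjugacy sends chords to iterates of chords, and a congruence modulo
$2^{n+1}$ shows that the number of iterates does not depend on $n$. Hence the
conjugacy preserves $\ln b_F/\ln\sigma$ (\S\ref{invariance}).

The argument applies to conjugacies defined only near $\OO_F$. It also shows
that they respect the orbit of the tip, which is \cite[Theorem 5.1]{LM}. In
\S\ref{count}, which is not needed for the invariance, we evaluate the original
count, so that Theorem 8.3 of \cite{LM} is recovered in full.

\begin{rem}
The comparison of $\sigma^{2n}$ with $b_F^{2^k}$ is the idea of \cite{LM}. The
strips of \S\ref{slices} appear in \cite{CLM} and \cite{LM}, and a chord is
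essentially the stable side of one of the discs of \cite{LM}. Obtaining a
topological invariant by comparing two rates goes back to Palis \cite{P}. What
we add is the use of the backward lifetime of a chord, together with the
congruence argument. No result proved in \cite{LM} is assumed. The theorems of
that paper on laminations and Morse--Smale maps are not treated here.
\end{rem}

\section{Preliminaries}\label{prelim}

A \emph{H\'enon-like map} has the form $F(x,y)=(f(x)-\eps(x,y),x)$, where $f$
is unimodal, $f$ and $\eps$ are holomorphic on a bidisk $\Omega$, and
$|\eps|\le\bar\eps$. Let $\II_\Omega(\bar\eps)$ be the class of those which are
infinitely renormalizable of period doubling type. We always take $\bar\eps$
small enough for the results quoted below. As in the definition of the average
Jacobian in \cite[\S6]{CLM}, our maps are diffeomorphisms onto their images:
$\di_y\eps\ne0$.

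Let $f_*$ be the unimodal renormalization fixed point, with critical point $c$,
normalized by $f_*(c)=1$ and $f_*(1)=-1$. It satisfies
$f_*=s_*\circ f_*^2\circ s_*^{-1}$, where $s_*$ is the affine map of slope
$-1/\sigma$ which fixes $c$. Differentiating twice at $c$ gives
$f_*'(1)=-1/\sigma$. Using the decreasing branch of $f_*^{-1}$, put
$\psi=f_*^{-1}\circ s_*^{-1}$. This is an increasing contraction with
$$
\psi(1)=1,\qquad \psi'(1)=\sigma^2 .
$$
Let $F_*(x,y)=(f_*(x),x)$ and $\phi_*(x,y)=(\psi(x),s_*^{-1}(y))$. Fix closed
intervals $I\Subset I'$, both small neighborhoods of $[-1,1]$, such that $F_*$
and $\phi_*$ map the box
$$
Q=I\times I'
$$
into its interior. We use three known facts about $F\in\II_\Omega(\bar\eps)$.

\medskip\noindent
{\bf (R1)} \cite[\S3.5, \S4]{CLM}. The renormalizations $F_n=R^nF$ have the
form $F_n(x,y)=(g_n(x,y),x)$, and $F_{n+1}=\phi_n^{-1}\circ F_n^2\circ\phi_n$,
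where
$$
\phi_n^{-1}(x,y)=\big(s_n(g_n(x,y)),\,s_n(y)\big)
$$
and $s_n$ is affine. Moreover, $s_n\to s_*$, and $g_n\to f_*$ and
$\phi_n\to\phi_*$ in $C^1(Q)$.

\medskip\noindent
{\bf (R2)} \cite[\S5]{CLM}. Let $\Phi^n=\phi_0\circ\dots\circ\phi_{n-1}$ and
$Q_n=\Phi^n(Q)$. For large $n$ the pieces $F^j(Q_n)$, $0\le j<2^n$, are
disjoint, and their diameters tend to $0$ uniformly. Their unions are nested,
forward invariant neighborhoods of a Cantor set $\OO_F$, and they shrink to it.
On $\OO_F$ the map is the dyadic adding machine. The \emph{tip} $\tau_F$ is the
common point of the $Q_n$.

\medskip\noindent
{\bf (R3)} \cite{GST}. For each $n\ge1$ there is exactly one cycle of period
$2^n$. Every orbit which stays in the domain of $F$ converges to a cycle or to
$\OO_F$.

\medskip
Let $\mu$ be the invariant probability measure on $\OO_F$ and
$\Jac F=|\det DF|$. The \emph{average Jacobian} $b=b_F\in(0,1)$ and the number
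$\theta=\theta_F>0$ are defined by
$$
\ln b=\int\ln\Jac F\,d\mu,\qquad b=\sigma^{2\theta}.
$$
The function $|\di_yg_n|=\Jac F_n$ differs from $(\Jac F^{2^n})\circ\Phi^n$ by
a factor $e^{O(n)}$. By (R2), the value of $2^{-n}\ln\Jac F^{2^n}$ at a point
of $Q_n$ is a Riemann sum for $\ln b$. Hence
\begin{equation}\label{jac}
|\di_yg_n|=b^{2^n+o(2^n)}\quad\text{uniformly on }Q .
\end{equation}
In particular, $b_{R^mF}=b_F^{2^m}$.

We say that $F$ is \emph{near} $F_*$ if the numbers
$$
\delta_n=\|g_n-f_*\|_{C^1(Q)}+\|s_n-s_*\|_{C^1(I')},\qquad n\ge0,
$$
are all below a small absolute constant and $\di_y g_0\ne0$ on $Q$. For any
$F\in\II_\Omega(\bar\eps)$, the map $R^mF$ is near $F_*$ when $m$ is large. A
map near $F_*$ is regarded as an injective map $Q\to\inter Q$. In
\S\S\ref{slices}--\ref{chords} we assume that $F$ is near $F_*$.

The \emph{height} of a point is its $y$-coordinate. A \emph{slice} of a set is
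its intersection with a horizontal line. The terms $o(\cdot)$ may depend on
$F$, but they are uniform in the point considered.

\section{Horizontal slices}\label{slices}

We first extend the renormalizations vertically. Let $I_0=I'$,
$I_{n+1}=s_n(I_n)$ and $T_n=I\times I_n\supset Q$. The height of the rectangle
$T_n$ is $e^{O(n)}$.

\begin{lem}\label{tall}
The formulas of {\rm(R1)} define maps $F_n:T_n\to Q$ and
$\phi_n:T_{n+1}\to T_n$ with $F_n^2\circ\phi_n=\phi_n\circ F_{n+1}$. Moreover,
$\|g_n-f_*\|_{C^1(T_n)}\to0$, and for $n\ge1$
$$
0<-\di_yg_n\le b^{2^n+o(2^n)}\quad\text{on }T_n .
$$
\end{lem}

\begin{proof}
Suppose that $g_n$ is defined and $C^1$-close to $f_*$ on $T_n$. Given
$(x,y)\in T_{n+1}$, put $x'=s_n^{-1}(x)$ and $y'=s_n^{-1}(y)$. The equation
$g_n(u,y')=x'$ has a unique solution $u$ near $\psi(x)$, and the derivatives of
$u$ are bounded. Then $\phi_n(x,y)=(u,y')$, and
$$
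g_{n+1}(x,y)=s_n(g_n(v,x')),\qquad\text{where } v=g_n(x',u).
$$
In this formula $g_n$ is evaluated only on $Q$. Therefore
$\|g_{n+1}-f_*\|_{C^1(T_{n+1})}=O(\delta_n)$ with an absolute constant, and the
induction continues.

Differentiating the formula, we get
$$
\di_yg_{n+1}(x,y)=
-\frac{\di_xg_n(v,x')}{\di_xg_n(u,y')}\cdot\di_yg_n(x',u)\cdot\di_yg_n(u,y').
$$
The fraction is positive and bounded, because $u$ and $v$ are both near
$\psi(I)$, where $f_*'<0$. By induction, $\di_yg_{n+1}<0$ and
$$
\sup_{T_{n+1}}|\di_yg_{n+1}|\le C\,\sup_Q|\di_yg_n|\cdot\sup_{T_n}|\di_yg_n| .
$$
Now use \eqref{jac} and $\sum_{i<n}2^i=2^n-1$.
\end{proof}

Thus $\Phi^n$ embeds $T_n$ in $Q$ and conjugates $F_n$ to $F^{2^n}$. It acts on
heights by an affine map of $I_n$ onto $I'$. So $A_n=\Phi^n(T_n)$ is the part
of $Q$ between two graphs over $I'$. We call these graphs, which form
$\Phi^n(\di I\times I_n)$, the \emph{sides} of $A_n$.

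\begin{lem}\label{scales}\leavevmode
\begin{enumerate}
\item The map $\Phi^n$ preserves the orientation of horizontal segments in
$T_n$, and multiplies their lengths by $\sigma^{2n+o(n)}$.
\item Each nonempty slice of $F^{2^k}(A_k)$ is a segment of length at most
$b^{2^k+o(2^k)}$.
\item If $z\in F^{2^{k+1}}(Q_k)$, then $F^{2^k}(Q_k)$ contains a horizontal
segment of length $b^{2^k+o(2^k)}$ centered at $z$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{tall}, the first coordinate of $\phi_i$ tends to $\psi$ in
$C^1(T_{i+1})$. Since $\psi$ contracts $I$ toward $1$, the $i$-th factor in the
chain rule for the horizontal derivative of $\Phi^n$ is close to
$\psi'(1)=\sigma^2$ when $i$ and $n-i$ are large. All the factors are positive
and bounded away from $0$ and $\infty$. This gives (1).

The slices of $F_k(T_k)$ are the images of the vertical segments of $T_k$, so
(2) follows from (1) and Lemma \ref{tall}. In (3) we have
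$z=\Phi^k(F_k(x,y))$ with $(x,y)\in F_k(Q)\subset I\times I$. The segment
$\{x\}\times I'$ extends a definite distance on both sides of $(x,y)$. Apply
\eqref{jac} and (1) to its image.
\end{proof}

\section{Stable chords}\label{chords}

The map $f_*$ has a repelling fixed point $\alpha$ and a repelling cycle
$\{\xi,\zeta\}$ of period two, where $\xi=\psi(\alpha)$ and
$$
-1<\zeta<c<\alpha<\xi<1 .
$$
The point $\xi$ has two preimages in $I$, namely $\zeta$ and a point
$\zeta'>c$. The only preimage of $\zeta$ in $I$ is $\xi$, because $f_*>\alpha$
on $[-1,c]$. The iterates of any neighborhood of $\alpha$ cover $[-1,1]$. Fix a
small closed interval $N$ around $\xi$, with $\alpha\notin N$, on which
$|(f_*^2)'|>1$.

Let $G$ be one of the maps $F_n$. Being $C^1$-close to $F_*$, it has a fixed
saddle $q$ near $(\alpha,\alpha)$ and a saddle $q'$ of period two near
$(\xi,\zeta)$. We use the stable manifold theorem, with continuous dependence
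on the map, in its form for maps which need not be invertible \cite[\S6]{R}.
It shows that
$$
\ell=\{z:\ G^{2j}(z)\in N\times I'\text{ for all }j\ge0\}
$$
is a graph over $I'$ close to the line $x=\xi$, and that $G^{2j}\to q'$
uniformly on $\ell$.

\begin{defn}
A \emph{chord} of $G$ is a subarc of $\ell$ which joins $q'$ to a point
$p\in W^u(q)$ of height greater than $c$. A \emph{chord of level $n$} of $F$ is
the image under $\Phi^n$ of a chord of $F_n$.
\end{defn}

Put $q_n=\Phi^n(q(F_n))\in Q_n$. This point has period $2^n$. Since
$q'(F_n)=\phi_n(q(F_{n+1}))$, a chord of level $n$ lies in $W^s(q_{n+1})$ and
joins $q_{n+1}$ to a point of $W^u(q_n)$.

\begin{lem}\label{exist}
There is an orbit of $G$ which converges to $q$ in the past and to the cycle of
$q'$ in the future. Every such orbit contains the endpoint $p$ of a chord.
\end{lem}

\begin{proof}
For $F_*$, a bounded iterate of the local unstable manifold of $q$ has points
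on both sides of the line $x=\xi$. By continuity, the curve $W^u(q)$ of $G$ has
points on both sides of $\ell$. So it meets $\ell$, which gives the required
orbit.

Any such orbit stays outside $N\times I'$ in the distant past and eventually
meets $\ell$. Let $p$ be its first point on $\ell$, and write
$G^{-j}(p)=(x_j,x_{j+1})$. Then $x_0$ is close to $\xi$, and $f_*(x_{j+1})$ is
close to $x_j$. So $x_1$ is close to $\zeta$ or to $\zeta'$. In the first case
$x_2$ is close to $\xi$. Then $G^{-2}(p)\in N\times I'$, hence
$G^{-2}(p)\in\ell$, against the choice of $p$. So $x_1$ is close to $\zeta'>c$.
\end{proof}

The next statement says how long a chord survives under backward iteration.

\begin{prop}\label{life}
Let $\eta>0$. For all large $k$, all $n>k$ and every chord $\gamma$ of level
$n$, the following hold.
\begin{enumerate}
\item If $n\ge(\theta+\eta)2^k$, then $\gamma\subset F^{2^k}(Q_k)$.
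\item If $\gamma\subset F^{2^k}(Q)$, then $n\ge(\theta-\eta)2^k$.
\end{enumerate}
\end{prop}

\begin{proof}
The endpoints of a chord of $F_n$ lie in $F_n(Q)$. So the heights of all its
points lie in $I$, and each of these heights occurs in $F_n(Q)$. Hence for each
$z\in\gamma$ we can choose a point
$$
z'\in F^{2^n}(Q_n)\subset F^{2^{k+1}}(Q_k)
$$
of the same height. By Lemma \ref{scales}(1), $|z-z'|\le\sigma^{2n+o(n)}$.
Since $b^{2^k}=\sigma^{2\theta2^k}$, part (1) follows from Lemma
\ref{scales}(3).

Suppose now that $\gamma\subset F^{2^k}(Q)$. Then $F^{-2^k}(\gamma)$ is an arc
in $Q$, and it contains the periodic point $F^{-2^k}(q_{n+1})\in A_k$. This arc
misses the sides of $A_k$. Indeed, in the coordinates of $F_k$ the images of
the sides have heights in $\di I$, whereas the points $z'\in F_k^2(Q)$, and
with them the points of $\gamma$, have heights in $\inter I$. Therefore
$\gamma\subset F^{2^k}(A_k)$, and each pair $z,z'$ lies in one slice of this
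set.

Take the point $z\in\gamma$ which has height $c$ in the coordinates of $F_n$.
In these coordinates $z$ is close to $(\xi,c)$ and $z'$ is close to $(1,c)$.
Lemma \ref{scales}(1) and (2) give
$$
\sigma^{2n+o(n)}\le|z-z'|\le b^{2^k+o(2^k)},
$$
which proves (2).
\end{proof}

\section{Invariance of the average Jacobian}\label{invariance}

A \emph{local conjugation} between $F,\tl F\in\II_\Omega(\bar\eps)$ is a
homeomorphism $h:U\to\tl U$ between neighborhoods of $\OO_F$ and $\OO_{\tl F}$
such that $h(\OO_F)=\OO_{\tl F}$ and $h\circ F=\tl F\circ h$ near $\OO_F$.
Objects associated with $\tl F$ carry a tilde.

The conjugations of \cite[\S5]{LM} are defined on neighborhoods of the global
attracting sets, which contain the Cantor sets. By (R3), the Cantor set is the
only infinite minimal set. So every such conjugation is a local conjugation.

\begin{thm}\label{main}
If there is a local conjugation $h$ between $F,\tl F\in\II_\Omega(\bar\eps)$,
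then
$$
b_F=b_{\tl F}.
$$
Moreover, $h(\tau_F)=\tl F^a(\tau_{\tl F})$ for some $a\in\mathbb Z$.
\end{thm}

We begin with a reduction. The minimal sets of $F^{2^m}|\OO_F$ are its
intersections with the $2^m$ pieces of (R2). So $h$ maps $\OO_F\cap Q_m$ onto
$\tl F^j(\OO_{\tl F}\cap\tl Q_m)$ for some $j$, and
$(\tl\Phi^m)^{-1}\circ\tl F^{-j}\circ h\circ\Phi^m$ is a local conjugation
between $R^mF$ and $R^m\tl F$. Since $b_{R^mF}=b_F^{2^m}$, we may assume that
$F$ and $\tl F$ are near $F_*$. Shrinking $U$, we may also assume that $U$ and
$\tl U$ are forward invariant subsets of $Q$, and that the conjugacy equation
holds on $U$.

For each $n$ choose a chord $\gamma_n$ of level $n$ of $F$, as Lemma
\ref{exist} allows.

\begin{lem}\label{shift}
For large $n$ there are a chord $\tl\gamma_n$ of level $n$ of $\tl F$ and an
integer $a_n$ such that
$$
h(\gamma_n)=\tl F^{a_n}(\tl\gamma_n),\qquad
h(q_n)=\tl F^{a_n}(\tl q_n),\qquad
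h(q_{n+1})=\tl F^{a_n}(\tl q_{n+1}).
$$
For $a_n<0$ the first equality means that
$\tl F^{-a_n}(h(\gamma_n))=\tl\gamma_n$.
\end{lem}

\begin{proof}
Take $n$ so large that all the pieces $F^j(Q_n)$ lie in $U$. They contain
$\gamma_n$ and the full orbit of its endpoint $p\in W^u(q_n)$. By (R3), $h$
maps the cycles of $q_n$ and $q_{n+1}$ to those of $\tl q_n$ and $\tl q_{n+1}$.
So the orbit of $h(p)$ converges to the cycle of $\tl q_n$ in the past and to
the cycle of $\tl q_{n+1}$ in the future. The piece $\tl Q_n$ is a neighborhood
of $\tl q_n$ which is forward invariant under $\tl F^{2^n}$. Hence every
$2^n$-th point of this orbit lies in $\tl Q_n$, and these points form an orbit
of $\tl F_n$ as in Lemma \ref{exist}. It follows that
$h(p)=\tl F^{a_n}(\tl p)$, where $a_n\in\mathbb Z$ and $\tl p$ is the endpoint
in $W^u(\tl q_n)$ of a chord $\tl\gamma_n$. Passing to the limit under backward
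iterates of $\tl F^{2^n}$ and forward iterates of $\tl F^{2^{n+1}}$, we obtain
the second and third equalities.

Let $j\to+\infty$ with $j+a_n\equiv0 \pmod{2^{n+1}}$. The arcs
$\tl F^j(h(\gamma_n))=h(F^j(\gamma_n))$ shrink to $\tl q_{n+1}$. By the
definition of $\ell$, for large $j$ they lie in the arc
$\tl\Phi^n(\ell(\tl F_n))$. So does $\tl F^{j+a_n}(\tl\gamma_n)$, which has the
same endpoints. Hence $\tl F^j(h(\gamma_n))=\tl F^{j+a_n}(\tl\gamma_n)$, and
the first equality follows because $\tl F$ is injective.
\end{proof}

\begin{lem}\label{const}
The sequence $a_n$ is eventually constant.
\end{lem}

\begin{proof}
Apply Proposition \ref{life}(2) with $k=n-1$ and $\eta=\theta/2$. It shows that
for large $n$ no chord of level $n$ lies in $F^{2^{n-1}}(Q)$. The same holds
for $\tl F$. If $a_n\ge0$, then
$\gamma_n=F^{a_n}(h^{-1}(\tl\gamma_n))\subset F^{a_n}(Q)$. If $a_n<0$, then
$\tl\gamma_n\subset\tl F^{-a_n}(Q)$. In both cases $|a_n|<2^{n-1}$, and so
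$|a_{n+1}-a_n|<2^{n+1}$.

On the other hand, Lemma \ref{shift} at levels $n$ and $n+1$ gives
$$
\tl F^{a_n}(\tl q_{n+1})=h(q_{n+1})=\tl F^{a_{n+1}}(\tl q_{n+1}).
$$
Thus $a_n\equiv a_{n+1}\pmod{2^{n+1}}$, and therefore $a_n=a_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a$ be the eventual value of $a_n$. Since $q_n\to\tau_F$ and
$\tl q_n\to\tau_{\tl F}$, we have $h(\tau_F)=\tl F^a(\tau_{\tl F})$. Replace
$h$ by the local conjugation $\tl F^{-a}\circ h$, shrinking $U$ as before. Then
$h(\gamma_n)=\tl\gamma_n$ for all large $n$.

Fix $\eta>0$, let $k$ be large, and put $n=\lceil(\theta+\eta)2^k\rceil$. Then
$Q_k\subset U$, and $\gamma_n\subset F^{2^k}(Q_k)$ by Proposition
\ref{life}(1). Applying $h$, we get
$$
\tl\gamma_n\subset\tl F^{2^k}(h(Q_k))\subset\tl F^{2^k}(Q).
$$
By Proposition \ref{life}(2), $n\ge(\tl\theta-\eta)2^k$. Letting $k\to\infty$
and then $\eta\to0$ gives $\tl\theta\le\theta$. By symmetry $\tl\theta=\theta$,
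that is, $b_{\tl F}=b_F$.
\end{proof}

\section{The heteroclinic count}\label{count}

It remains to identify $\theta_F$ with the invariant defined in
\cite[\S8]{LM}. For that definition the maps are considered, as in
\cite[\S3.2]{CLM}, on a larger box which contains the fixed saddle $\beta_0$
with positive multipliers. On this box $F_n$ is a rescaled iterate of
$F_{n-i}|Q$ with $i$ fixed, so (R1) and \eqref{jac} persist there.

Define $\alpha'<-1$ and $\alpha''>1$ by $f_*(\alpha')=\alpha$ and
$f_*(\alpha'')=\alpha'$. We now take $I\Subset I'$ to be small neighborhoods of
$[\alpha',\alpha'']$, again with $F_*(Q)\cup\phi_*(Q)\subset\inter Q$. The
preimage of $c$ under the increasing branch of $f_*$ is smaller than $\alpha'$,
and we keep it outside $I'$. After $F$ is replaced by a deep renormalization,
\S\ref{slices} holds for this box without change.

For large $n$ the definition involves two objects attached to $F_n$. Let $L$ be
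the local stable manifold of its fixed point $q$, a graph close to the line
$x=\alpha$.

The first object is the disc $D(F_n)$ of \cite[\S3.4]{CLM}. Let $p_0$ be the
first point at which $W^u(\beta_0)$ meets $L$. The disc is bounded by the arcs
of $L$ and $W^u(\beta_0)$ between $p_0$ and $F_n(p_0)$. Compact parts of
unstable manifolds depend continuously on the map. So the arc of
$W^u(\beta_0)$ from $F_n^{-1}(p_0)$ to $p_0$ is a graph $y=w(x)$ over an
interval close to $[\alpha',\alpha]$, and $w$ is close to the increasing branch
of $f_*^{-1}$. This graph lies in $T_n$, and its image is the unstable side of
the disc. Hence
\begin{equation}\label{disc}
\text{the slice of $D(F_n)$ at height $y$ runs from $L$ to $F_n(y,w(y))$.}
\end{equation}

The second object is the component $M(F_n)$ of $F_n^{-2}(L)$ near the line
$x=\alpha''$. By Lemma \ref{tall} and the implicit function theorem, it is the
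graph over $I_n$ of a function which tends uniformly to $\alpha''$.

Put $D_k=\Phi^k(D(F_k))$ and $M_n=\Phi^n(M(F_n))$. The count of \cite{LM} is
$$
\kappa_{R^kF}=\min\{\,n-k+1:\ n\ge k,\ M_n\cap D_k\ne\emptyset\,\}.
$$
(The definition there uses only the part of $D_k$ to the right of the local
stable manifold of the tip. This makes no difference, since the curves $M_n$
lie on that side.)

\begin{thm}\label{kappa}
For every $F\in\II_\Omega(\bar\eps)$,
$$
\lim_{k\to\infty}\frac{\kappa_{R^kF}}{2^k}=\frac12\,\frac{\ln b_F}{\ln\sigma},
$$
and this number is a topological invariant.
\end{thm}

\begin{proof}
The right side is $\theta_F$, which is invariant by Theorem \ref{main}.
Replacing $F$ by $R^mF$ multiplies both sides by $2^m$, so we may assume that
$F$ is near $F_*$. Fix $\eta>0$ and let $k$ be large.

For the upper bound, consider the slice of $F^{2^k}(Q_k)$ through $\tau_F$. In
the coordinates of $F_k$ it is $F_k(\{y\}\times I')$ for some $y$ close to $c$.
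It is close to $(1,c)$, so it lies to the right of $L$. It lies to the left of
$F_k(y,w(y))$, because $w(y)<\min I'$ and $\di_yg_k<0$. By \eqref{disc}, this
slice is contained in $D_k$. The curve $M_n$ and the tip both lie in $A_n$, so
$M_n$ has a point at the height of $\tau_F$ within distance $\sigma^{2n+o(n)}$
of it. By Lemma \ref{scales}(3), this point belongs to $D_k$ whenever
$n\ge(\theta+\eta)2^k$.

For the lower bound, let $z\in M_n\cap D_k$ with $n\ge k$. Write
$z=\Phi^i(x_i,y_i)$ for $k\le i\le n$. As $k\to\infty$ we have
$x_n=\alpha''+o(1)$ and $x_i=\psi(x_{i+1})+o(1)$. Since $\psi$ is an increasing
contraction which fixes $1$, it follows that $x_i\ge1-o(1)$ for all $i$. Also
$y_k\in I$. Let $i\le n$ be maximal with $y_i\in I$. Either $i=n$, and $x_i$ is
close to $\alpha''>1$, or $s_i(y_i)\notin I$, and $y_i$ is bounded away from
$c$. In both cases $x_i-f_*(y_i)$ exceeds a positive constant.

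Let $z'$ be a point of $F^{2^i}(Q_i)\subset F^{2^k}(A_k)$ at the height of $z$.
By the last paragraph and Lemma \ref{scales}(1), $z$ lies to the right of $z'$,
at distance at least $\sigma^{2i+o(i)}\ge\sigma^{2n+o(n)}$. By \eqref{disc},
the right endpoint of the slice of $D_k$ through $z$ also lies in
$F^{2^k}(A_k)$. Lemma \ref{scales}(2) now gives
$\sigma^{2n+o(n)}\le b^{2^k+o(2^k)}$, and so $n\ge(\theta-\eta)2^k$.
\end{proof}

\section*{Appendix: An open problem}

The estimates of \S\ref{slices} make little use of period doubling, whereas
Lemmas \ref{exist} and \ref{shift} rely on the simple pattern of its periodic
and heteroclinic orbits. Can chords be defined for the other combinatorics
studied in \cite{H} and \cite{Y}, so as to prove Theorem \ref{main} for
renormalization of bounded type?

\section*{Nomenclature}
\begin{itemize}
\item[$A_n$] strip of full height containing $Q_n$, \S\ref{slices}
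\item[$b_F$] average Jacobian, \S\ref{prelim}
\item[$\gamma_n$] chord of level $n$, \S\S\ref{chords}--\ref{invariance}
\item[$\kappa_F$] heteroclinic count, \S\ref{count}
\item[$\Phi^n$] change of coordinates from $R^nF$ to $F$, \S\ref{prelim}
\item[$Q_n$] piece of level $n$ around the tip, \S\ref{prelim}
\item[$q_n$] saddle of period $2^n$ in $Q_n$, \S\ref{chords}
\item[$T_n$] vertically extended domain of $R^nF$, \S\ref{slices}
\item[$\theta_F$] the ratio $\ln b_F/(2\ln\sigma)$, \S\ref{prelim}
\end{itemize}

\end{document}
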